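\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathcal{S}(\mathbb{R})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Decay without uniqueness for the DGBO equation]{Decay without uniqueness: pairs of solutions of the dispersion generalized Benjamin-Ono equation}
\author{Claude}
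\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real solution of the dispersion generalized Benjamin-Ono equation
\[
\partial_tu-\partial_x|D_x|^au+u\,\partial_xu=0,\qquad 1<a<2,
\]
is known to vanish if $|x|^{5/2+a}u\in L^2(\R)$ at three times. We prove that this principle has no analogue for the difference of two solutions, whatever the polynomial weight, even if the decay is assumed on a whole time interval. First, for each $T>0$, a dense set of Schwartz data generate solutions $u$ that admit an infinite dimensional family of solutions $v$ with $u-v\in C^\infty([-T,T]:\Sc)$. Second, two solutions with Schwartz data can be approximated in every Sobolev norm by such pairs if and only if they have the same mass and their centers of mass have the same velocity. Finally, the difference in such a pair cannot decay exponentially at any time unless it is zero. The proof is an iteration in which the algebraic tails are cancelled by rotating the phases of distant wave packets.
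\end{abstract}

\maketitle

\section{Introduction}

This paper asks whether the behavior as $|x|\to\infty$ determines a real solution of the initial value problem (IVP) for the \emph{dispersion generalized Benjamin-Ono (DGBO) equation}
\begin{equation}\label{dgbo}
\begin{cases}
\partial_tu-\partial_x|D_x|^au+u\,\partial_xu=0, & x,t\in\R,\quad 1<a<2,\\
u(x,0)=u_0(x).
\end{cases}
\end{equation}
The operator $|D_x|^a$ is the Fourier multiplier with symbol $|\xi|^a$. The endpoints $a=1$ and $a=2$ are the \emph{Benjamin-Ono (BO)} and the \emph{Korteweg-de Vries (KdV)} equations.

The IVP \eqref{dgbo} is globally well-posed in $L^2(\R)$, and data in $H^\infty(\R)$ give solutions in $C(\R:H^\infty(\R))$, see \cite{HIKK}. The flow conserves the \emph{mass} and the \emph{energy}
\[
M[u]=\int_\R u^2\,dx,\qquad E[u]=\frac12\int_\R\big(|D_x|^{a/2}u\big)^2dx-\frac16\int_\R u^3\,dx.
\]
Localized solutions also satisfy
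\begin{equation}\label{virial}
\frac{d}{dt}\int_\R xu\,dx=\frac12M[u],\qquad
\frac{d}{dt}\int_\R xu^2\,dx=J[u]:=-2(a+1)E[u]+\frac{1-a}{3}\int_\R u^3\,dx.
\end{equation}
Thus $J[u]/M[u]$ is the \emph{velocity of the center of mass}. It is a constant of the motion for the BO equation, but in general it depends on time.

The symbol $\xi|\xi|^a$ has limited smoothness at the origin. Therefore solutions develop algebraic tails, whose coefficients are time integrals of the moments of $u$. The first identity in \eqref{virial} prevents these tails from vanishing. This was discovered by Iorio \cite{Iorio1,Iorio2} for the BO equation, and sharpened by Fonseca and Ponce \cite{FP}. The DGBO equation was treated by Fonseca, Linares and Ponce \cite{FLP}; see also \cite{Riano,FRR}. Recently, Fonseca, Linares, M\'endez, Ponce, Ria\~no and Rodr\'iguez-Blanco \cite{FLMPRR} showed that decay at two times yields regularity, and lowered the regularity needed in \cite{FLP}. We quote part of these results.

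\begin{thmx}[\cite{FLP,FLMPRR}]\label{A}
Let $1<a<2$.
\begin{itemize}
\item[(i)] Let $0<r<3/2+a$, or let $0<r<5/2+a$ and $\int u_0\,dx=0$. If $u_0\in H^s(\R)$ with $s\ge\max\{a/2,ar\}$ and $|x|^ru_0\in L^2(\R)$, then $|x|^ru\in C([-T,T]:L^2(\R))$.
\item[(ii)] If $u\in C([-T,T]:H^{a(5/2+a)}(\R))$ solves \eqref{dgbo} and $|x|^{5/2+a}u(\cdot,t)\in L^2(\R)$ at three different times, then $u\equiv0$.
\end{itemize}
\end{thmx}

Part (ii) compares $u$ with the zero solution. As the equation is nonlinear, a uniqueness principle should compare \emph{two arbitrary solutions}. The following two results are of this kind.

\begin{thmx}[\cite{EKPV,KPV,KPPV}]\label{B}
Let $u_1,u_2\in C([0,T]:H^\infty(\R)\cap L^2(|x|^2dx))$ solve the equation in \eqref{dgbo}. Then $u_1\equiv u_2$ in each of the following cases.
\begin{itemize}
\item[(i)] $a=2$, and $u_1-u_2\in H^1(e^{\lambda x_+^{3/2}}dx)$ at two different times, for all $\lambda>0$.
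\item[(ii)] $1\le a<2$, and $u_1=u_2$ on a non-empty open subset of $\R\times[0,T]$.
\end{itemize}
\end{thmx}

The problem of extending the polynomial principles to pairs of solutions was raised in \cite{FLP2} for the BO equation; see also the survey \cite{LP}. It was shown in \cite{FLP2} that the weight which works for a single solution does not suffice.

\begin{thmx}[\cite{FLP2}]\label{C}
The BO equation has two different non-zero solutions such that $|x|^4(u_1-u_2)\in L^\infty([-T,T]:L^2(\R))$ for every $T>0$.
\end{thmx}

This leaves room for a principle with a larger weight or with more times. A count of conditions points in that direction. Rapid decay of $u_1-u_2$ on a time interval forces
\begin{equation}\label{moments}
\int_\R x^m\big(u_1^2-u_2^2\big)(x,t)\,dx=0\qquad\text{for all }m\ge0\text{ and all }t.
\end{equation}
These are infinitely many identities between functions of time, to be met by choosing only two functions of $x$.

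We show that nevertheless there is no such principle for \eqref{dgbo}. Let us say that two solutions \emph{agree at infinity} on $[-T,T]$ if
\[
u_1-u_2\in C^\infty([-T,T]:\Sc).
\]

\begin{thm}\label{main}
Let $1<a<2$, $T>0$ and $\kappa>1$. Let $\mathcal B$ be a bounded subset of $\Sc$ whose elements have Fourier transform supported in $\{1/\kappa\le|\xi|\le\kappa\}$. Then the data $u_0$ with the following property are dense in $\Sc$.

There exists $\tau>0$ such that for every $\psi\in\tau\mathcal B$ there is $v_0\in\Sc$ with
\[
\widehat{v_0}-\widehat{u_0}=\widehat\psi\quad\text{on }[-\kappa,\kappa],
\]
for which the solutions of \eqref{dgbo} with data $u_0$ and $v_0$ agree at infinity on $[-T,T]$.
\end{thm}

The solutions in Theorem \ref{main} are close to each other. Our second result identifies all the pairs of Schwartz data near which the phenomenon occurs. Of the infinitely many conditions \eqref{moments}, only the one for $m=0$ and the time derivative of the one for $m=1$ survive in the limit.

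\begin{thm}\label{closure}
Let $1<a<2$ and $T>0$. Let $U_1,U_2$ be the solutions of \eqref{dgbo} with data $\varphi_1,\varphi_2\in\Sc$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $s\ge0$, the pair $(\varphi_1,\varphi_2)$ is a limit in $H^s(\R)\times H^s(\R)$ of pairs of Schwartz data whose solutions agree at infinity on $[-T,T]$.
\item[(ii)] $M[U_1]=M[U_2]$, and $J[U_1(t)]=J[U_2(t)]$ for all $t\in[-T,T]$.
\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] By Theorem \ref{main}, no hypothesis of the form $|x|^r(u_1-u_2)(\cdot,t)\in L^2(\R)$ on a bounded set of times implies $u_1\equiv u_2$. Different $\psi$ give different solutions, and $\mathcal B$ may be an infinite dimensional convex set.
\item[(b)] The dense set in Theorem \ref{main} cannot be all of $\Sc$, since $u_0=0$ is excluded by Theorem \ref{A} (ii). Our approximation does not change $\int u_0\,dx$. So the solutions can be chosen with zero mean, and then each has the maximal decay allowed by Theorem \ref{A}.
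\item[(c)] Condition (ii) of Theorem \ref{closure} holds when $\varphi_2$ is any translate of $\varphi_1$. Hence solutions that agree at infinity can be arbitrarily large and almost orthogonal in $L^2(\R)$.
\end{itemize}
\end{rem}

Two elementary facts complete the picture. The first is a variant of Iorio's argument. It shows that the data in our theorems cannot be taken with exponential decay.

\begin{prop}\label{rigid}
Let $1\le a<2$, and let $u_1,u_2\in C([-T,T]:L^2(\R))$ solve the equation in \eqref{dgbo}. Assume that $|x|^r(u_1-u_2)\in L^\infty([-T,T]:L^2(\R))$ for all $r>0$. Then \eqref{moments} holds on $[-T,T]$. If moreover $e^{\lambda|x|}(u_1-u_2)(\cdot,t_0)\in L^2(\R)$ for some $\lambda>0$ and one $t_0\in[-T,T]$, then $u_1(t_0)=u_2(t_0)$.
\end{prop}

The second answers the question of \cite{FLP2} for the BO equation at every finite order. Here explicit solutions are available.

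\begin{prop}\label{BO}
For every $r>0$ the BO equation has two different multi-soliton solutions with $|x|^r(u_1-u_2)\in C(\R:L^2(\R))$.
\end{prop}

We now explain the proof of Theorems \ref{main} and \ref{closure}. Suppose that the difference of the data is a Schwartz function whose Fourier transform vanishes near the origin. Then it suffices to make
\[
F(\xi,t)=\tfrac12\big(u_2^2-u_1^2\big)^{\wedge}(\xi,t)
\]
vanish to infinite order at $\xi=0$, uniformly in $t$.

Consider a small wave packet at a distant point $X$, with carrier frequencies $k$ and $2k$ and complex amplitudes $\alpha$ and $\beta$. Its contribution to $\int u^3dx$ is proportional to $\re(\bar\alpha^2\beta e^{i\Omega t})$, where $\Omega=(2^{1+a}-2)k^{1+a}$. \emph{Since $a\ne1$}, the second identity in \eqref{virial} turns this into an oscillation of the center of mass. This gives a term $\xi e^{-i\xi X}e^{i\Omega t}$ in $F$. By varying $k$ we can synthesize functions of $t$, and by varying $X$ we can prescribe Taylor coefficients in $\xi$.

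The obstacle is that this effect is cubic in the amplitude. The mass of the packet is quadratic and positive, and its tail reaches the bulk of the solution. A new packet would therefore create an error larger than the one it removes. For this reason all the packets are placed from the start, in both solutions. At each step we rotate the phases $\arg\beta$ of one generation in one solution, and make a much smaller change of a few moduli. The main estimate, Proposition \ref{expansion}, shows that the phases do not enter $F$ at the linear or quadratic level. It also shows that the quadratic terms vary slowly in time, even when they come from later generations with higher frequencies. Each step gains a fixed power of the distance, while the distance grows by a power that tends to zero. This produces vanishing to infinite order.

The removal of a defect by successive oscillatory corrections goes back to Nash \cite{Nash}, and our packets are built by geometric optics as in \cite{Lax}. Brandolese \cite{Br} used oscillating packets to cancel the leading tail of a Navier-Stokes flow near finitely many prescribed times.

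We do not know whether one can take $T=\infty$ in our theorems. Nor do we know at which rate, between polynomial and exponential, uniqueness is restored.

Section 2 fixes the notation. Section 3 contains the localization estimates and the expansion of a solution perturbed by distant packets. The iteration is carried out in Section 4. Theorems \ref{main} and \ref{closure} are proved in Section 5, and Propositions \ref{rigid} and \ref{BO} in Section 6.

\section{Notation}

Data and solutions are real-valued. We write $\widehat f(\xi)=\F f(\xi)=\int e^{-ix\xi}f(x)\,dx$, $\la x\ra=(1+x^2)^{1/2}$, and $\|\cdot\|_p$ for the norm of $L^p(\R)$. We fix $T>0$ and set
\[
I=[-T,T],\qquad A=\partial_x|D_x|^a,\qquad \omega(\xi)=\xi|\xi|^a,
\]
so that $A$ has symbol $i\omega$. \emph{Norms of functions of $(x,t)$ are taken in $x$ and include the supremum over $t\in I$}, unless a time is displayed.

Fix an even $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1/2,1/2]$. Let $P_\mu$ be the multiplier with symbol $\chi(\xi/\mu)$. Fix also a non-zero $\gamma\in C_0^\infty(-1,1)$ with $\gamma\ge0$, and let $\gamma_m=\int\gamma^m dx$.

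Our estimates involve a small $\epsilon>0$, an exponent $K\ge1/10$ and a large length $R$. We set
\[
\Theta=R^\epsilon,\qquad \sigma=R^{-K}.
\]
An exponent $c$, as in $\Theta^c$, is an \emph{absolute} constant that may change from line to line. In particular it does not depend on $\epsilon$, on $K$, or on the number of derivatives being estimated. Finitely many such exponents occur. We assume $\epsilon\le\epsilon_0$, where the absolute constant $\epsilon_0$ is so small that $\Theta^c\le R^{1/100}$ for all of them.

Constants $C$, and those implicit in $O(\cdot)$, never depend on $R$. They may depend on $a,T,\kappa,\epsilon,K$, on the constants in the hypotheses, and on the number of derivatives. A quantity is \emph{negligible} if it is $O(R^{-m})$ for every $m$.

\section{Preliminary Estimates}

The energy estimate for the difference of two solutions shows that each $\varphi\in H^\infty(\R)$ has an $H^3$-neighborhood on which smooth solutions are bounded in $C(I:H^3(\R))$. From now on $\mathcal N\subset H^\infty(\R)$ is a fixed set of data whose solutions are bounded in $C(I:H^3(\R))$. For data in $\mathcal N$ the standard energy estimates \cite{KP} give
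\begin{equation}\label{energy}
\|u\|_{H^s}\le C\|u(0)\|_{H^s}\quad(s\ge0),\qquad \|u-v\|_{H^l}\le C\|u(0)-v(0)\|_{H^l}\quad(l=0,1).
\end{equation}
For $|\xi|\le1$ we have $|\omega(\zeta)-\omega(\zeta-\xi)|\le C|\xi|\la\zeta\ra^2$, and therefore
\begin{equation}\label{bil}
|\F(fAg+gAf)(\xi)|\le C|\xi|\,\|f\|_{H^1}\|g\|_{H^1}.
\end{equation}
We shall also use the Landau-Kolmogorov inequality on $I$,
\begin{equation}\label{LK}
\sup|g^{(q)}|\le C(\sup|g|)^{1-q/q'}(\sup|g^{(q')}|)^{q/q'}+C\sup|g|,\qquad 0\le q\le q'.
\end{equation}

\subsection{Localization}
Once its low frequencies are removed, $A$ acts almost locally.

\begin{lem}\label{loc}
Let $0<\mu\le1$, $\Lambda>0$ and $m\in\mathbb N$. Let $\Sigma\subset\R$ be closed, and put $\Sigma_\Lambda=\{x:\dist(x,\Sigma)\le\Lambda\}$. Suppose that $V$ is real and that $d\in C^1(I:H^\infty(\R))$ solves
\[
\partial_td=A(1-P_\mu)d-\partial_x(Vd)+g.
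\]
Then, with $C$ depending only on $a,T,m$ and $\|V\|_{W^{1,\infty}}$,
\[
\|d\|_{L^2(\Sigma)}\le C\Big(\|d(0)\|_{L^2(\Sigma_\Lambda)}+\|g\|_{L^2(\Sigma_\Lambda)}+(\mu\Lambda)^{-m}\big(\|d(0)\|_2+\|g\|_2\big)+\mu^m\|d\|_{H^{2m+3}}\Big).
\]
\end{lem}

\begin{proof}
Write $A(1-P_\mu)=A_1+A_2$ with $A_1=A(P_{1/\sqrt\mu}-P_\mu)$. Then $\|A_2d\|_2\le C\mu^m\|d\|_{H^{2m+3}}$. The weight $h(x)=(1+\mu\dist(x,\Sigma))^{-m}$ satisfies $|h'|\le mh$ and
\[
|h(x)/h(y)-1|\le m\mu|x-y|(1+\mu|x-y|)^m.
\]
Split the symbol of $A_1$ into dyadic pieces $|\xi|\sim N$, where $\mu/4\le N\le2\mu^{-1/2}$. The kernel $G_N$ of such a piece satisfies $\int|x|^q|G_N|\,dx\le CN^{1+a-q}$. By Young's inequality,
\[
\|hA_1h^{-1}-A_1\|_{L^2\to L^2}\le C\mu\sum_NN^a\le C\mu^{1-a/2}\le C.
\]
The operator $A_1$ is skew-adjoint, and $\int h^2d\,\partial_x(Vd)\,dx=\int(\frac12h^2\partial_xV-hh'V)d^2dx$. Hence
\[
\frac d{dt}\|hd(t)\|_2\le C\|hd(t)\|_2+\|hg(t)\|_2+\|A_2d(t)\|_2,
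\]
and likewise backwards in time. We conclude by Gronwall's inequality, since $h=1$ on $\Sigma$ and $h\le(\mu\Lambda)^{-m}$ outside $\Sigma_\Lambda$.
\end{proof}

If $u_1,u_2$ are the solutions with data $f_1,f_2\in\mathcal N$, we define
\[
F[f_1,f_2](\xi,t)=\tfrac12\F\big(u_2^2-u_1^2\big)(\xi,t).
\]
By \eqref{energy}, this is a Lipschitz function of $(f_1,f_2)\in L^2\times L^2$ with values in $L^\infty(\R\times I)$.

\begin{cor}\label{crit}
Let $w=u_2-u_1$ and $F=F[f_1,f_2]$. Assume that $\widehat{f_1}=\widehat{f_2}$ on $[-\mu_0,\mu_0]$, where $0<\mu_0\le1$.
\begin{itemize}
\item[(i)] For $0<\mu\le\mu_0$, $\Lambda>0$ and $m\in\mathbb N$,
\[
\|w\|_{L^2(|x|\ge2\Lambda)}\le C\Big(\|w(0)\|_{L^2(|x|\ge\Lambda)}+\mu^3\sup_{|\xi|\le\mu,\,t\in I}|F|+(\mu\Lambda)^{-m}+\mu^m\|w\|_{H^{2m+3}}\Big).
\]
\item[(ii)] If $f_2-f_1\in\Sc$, and $\sup_{t\in I}|F(\xi,t)|=O(|\xi|^m)$ as $\xi\to0$ for every $m$, then $u_1$ and $u_2$ agree at infinity on $I$.
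\end{itemize}
\end{cor}

\begin{proof}
With $V=(u_1+u_2)/2$ we have $\partial_tw=Aw-\partial_x(Vw)$ and $F=\widehat{Vw}$. So $|\widehat w(\xi,t)|\le T|\xi|\sup_I|F(\xi,\cdot)|$ for $|\xi|\le\mu_0$. Lemma \ref{loc} with $g=AP_\mu w$ gives (i).

For (ii), take $\mu=\Lambda^{-1/2}$. Then $\|w\|_{L^2(|x|\ge2\Lambda)}$ decays faster than any power of $\Lambda$. As $w\in C^\infty(I:H^\infty(\R))$, interpolation in $x$ and \eqref{LK} give the same decay for all the derivatives of $w$.
\end{proof}

\subsection{Wave packets}
A \emph{site} is a triple $(X,L,k)$ with $X\in\R$, $k\ge1$ and $L\ge k^2$. The \emph{packet} at this site with amplitudes $\alpha,\beta\in\mathbb C$ is
\[
b=2\re(\alpha e_1+\beta e_2),\qquad\text{where}\quad e_h(x)=e^{ihk(x-X)}\gamma\Big(\frac{x-X}L\Big).
\]
We set $\Phi_h=hk(x-X)+\omega(hk)t$ and $\Omega=\omega(2k)-2\omega(k)$. We also define
\[
z^0=e^{tA}b,\qquad Z^0=-\frac12\int_0^te^{(t-t')A}\partial_x\big((z^0)^2\big)(t')\,dt',\qquad Y(t)=\int_\R(z^0)^3dx,
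\]
and, for any continuous function $Y$ on $I$,
\[
\mathcal KY(t)=\frac16\int_0^t\big((1-a)Y(t')+(1+a)Y(0)\big)\,dt'.
\]

\begin{lem}\label{free}
If $|\alpha|,|\beta|\le2\sigma$, then
\begin{gather}
\|\la x-X\ra^2z^0\|_2\le C\sigma L^c,\qquad\|\la x-X\ra^2Z^0\|_2\le C\sigma^2L^c,\label{free1}\\
\F(z^0Z^0)(\xi,t)=-i\xi e^{-i\xi X}\mathcal KY(t)+O(\xi^2\sigma^3L^c),\label{free2}\\
Y(t)=6\gamma_3L\re\big(\bar\alpha^2\beta e^{i\Omega t}\big)+O(\sigma^3k^2).\label{free3}
\end{gather}
\end{lem}

\begin{proof}
We may take $X=0$. Since $\omega\in C^2$, we have $\|\la x\ra^2e^{tA}f\|_{H^s}\le C\|\la x\ra^2f\|_{H^{s+4}}$. This gives \eqref{free1}.

Next we use $\partial_tZ^0=AZ^0-z^0\partial_xz^0$ and $A(xf)=xAf+(1+a)|D_x|^af$ to compute
\begin{align*}
\frac d{dt}\int z^0Z^0dx&=0,\\
\frac d{dt}\int|D_x|^az^0\,Z^0dx&=\frac12\int(z^0)^2Az^0dx=\frac16Y',\\
\frac d{dt}\int xz^0Z^0dx&=-(1+a)\int|D_x|^az^0\,Z^0dx+\frac13Y.
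\end{align*}
As $Z^0(0)=0$, we find $\int z^0Z^0dx=0$ and $\int xz^0Z^0dx=\mathcal KY$. Taylor's formula and \eqref{free1} give \eqref{free2}.

Finally, $|\omega(hk+\zeta)-\omega(hk)|\le Ck^2(|\zeta|+|\zeta|^3)$ implies
\[
\|e^{tA}e_h-e^{i\Phi_h}\gamma(x/L)\|_2\le Ck^2L^{-1/2}.
\]
Both functions are $O(1)$ in $L^\infty$ and $O(L^{1/2})$ in $L^2$. So in $Y$ we may replace the first by the second, at the cost $O(\sigma^3k^2)$. After this, the terms that oscillate in $x$ contribute $O(\sigma^3)$. The others give the main term of \eqref{free3}, because $\Phi_2-2\Phi_1=\Omega t$.
\end{proof}

The time frequencies that we shall use are $\Omega_\ell=(2\ell-1)\pi/(4T)$, $\ell\ge1$. We write $S_{\ell0}(t)=\sin\Omega_\ell t$ and $S_{\ell1}(t)=\cos\Omega_\ell t$.

\begin{lem}\label{trig}
Let $\ell_0\ge1$, $q\ge2$ and $\lambda\ge1$. Let $g$ be real, with $|g^{(l)}|\le\lambda^l$ on $I$ for $0\le l\le q$. Then
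\[
g=\sum_{\ell\ge\ell_0}\sum_{\iota=0,1}d_{\ell\iota}S_{\ell\iota}\quad\text{on }I,\qquad|d_{\ell\iota}|\le C\min\{1,(\lambda/\ell)^q\},
\]
where the $d_{\ell\iota}$ are real and $C=C(T,\ell_0,q)$.
\end{lem}

\begin{proof}
By higher order reflection and a cutoff, extend $g$ to a function in $C_0^q(-2T,2T)$ with $|g|\le C$ and $|g^{(q)}|\le C\lambda^q$. The $S_{\ell\iota}$ form an orthogonal basis of $L^2(-2T,2T)$, and they are linearly independent on $(T,2T)$. So we can remove the coefficients with $\ell<\ell_0$ by adding a bounded combination of finitely many fixed functions in $C_0^\infty(T,2T)$. Now integrate by parts $q$ times.
\end{proof}

\subsection{Nonlinear estimates}
We now add distant packets to a datum $f\in\mathcal N$, under the following hypotheses.
\begin{itemize}
\item[(H1)] For some $N\in[1,\Theta]$ we have $\|f\|_{H^{3+s}}\le C_sN^s$ for all $s\ge0$. Also, $\|f\|_{L^2(x\ge R/2)}$ is negligible.
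\item[(H2)] There are at most $\Theta^{800}$ sites $(X_\nu,L_\nu,k_\nu)$. They satisfy
\[
X_\nu\ge R,\qquad|X_\nu-X_{\nu'}|\ge R^{4/5}\quad(\nu\ne\nu'),\qquad\Theta^2k_\nu^2\le L_\nu\le\Theta^{800}.
\]
The packets $b_\nu$ have amplitudes $|\alpha_\nu|,|\beta_\nu|\le2\sigma$, and $f+\sum_\nu b_\nu\in\mathcal N$.
\end{itemize}
A subscript $\nu$ marks the objects attached to the $\nu$-th packet. We put $\lambda=N^{1+a}$.

\begin{prop}\label{expansion}
Assume (H1) and (H2), with $R$ large. Let $U$ and $u$ be the solutions with data $f$ and $f+\sum_\nu b_\nu$. Then, for $|\xi|\le\Theta/R$ and $t\in I$,
\begin{equation}\label{exp}
\frac12\widehat{u^2}=\frac12\widehat{U^2}+\sum_\nu\big(|\alpha_\nu|^2q_{\nu1}+|\beta_\nu|^2q_{\nu2}\big)-i\xi\sum_\nu e^{-i\xi X_\nu}\mathcal KY_\nu+O\big(\sigma^3R^{-21/20}\big).
\end{equation}
The functions $q_{\nu h}(\xi,t)$ depend on $f$ and on the site, but not on the amplitudes. They satisfy
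\begin{gather}
|\partial_t^mq_{\nu h}|\le C\Theta^c\lambda^m\qquad(m\ge0),\label{q1}\\
q_{\nu h}=\F\big(|e^{tA}e_{\nu h}|^2\big)+O(\Theta^cR^{-3/2})=\gamma_2L_\nu e^{-i\xi X_\nu}+O(\Theta^cR^{-1}).\label{q2}
\end{gather}
\end{prop}

\begin{proof}
In this proof Lemma \ref{loc} is used with $\mu=R^{-3/4}$ and $\Lambda=R/10$. Note that $\|AP_\mu d\|_2\le R^{-3/2}\|d\|_2$. The functions to which we apply the lemma are $O(\Theta^{c(s+1)})$ in $H^s$ for every $s$. Hence the last two terms in its estimate are as small as any given power of $1/R$, if $m$ is large.

\medskip
\noindent\underline{\bf Step 1: the background.} From (H1), \eqref{energy} and the equation we get $\|\partial_t^mU\|_{H^{3+s}}\le CN^s\lambda^m$, by induction on $m$. Let $\widetilde U$ solve
\[
\partial_t\widetilde U=A(1-P_\mu)\widetilde U-\widetilde U\partial_x\widetilde U+AP_\mu U,\qquad\widetilde U(0)=0.
\]
The energy method gives, for every integer $q\ge0$,
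\[
\Big|\frac d{dt}\|\partial_x^q\widetilde U(t)\|_2\Big|\le C\|\partial_x\widetilde U(t)\|_\infty\|\partial_x^q\widetilde U(t)\|_2+C\mu^{1+a+q}.
\]
By a continuity argument with $q=1,2$, the solution exists on $I$, and $\|\partial_x^q\widetilde U\|_2\le C\mu^{1+a+q}$ for all $q$.

The difference $U-\widetilde U$ solves the equation of Lemma \ref{loc} with $g=0$ and datum $f$. So it is negligible in $L^2(x\ge0.6R)$. By interpolation, so are its $x$-derivatives. Therefore
\begin{equation}\label{U1}
\|\partial_x^qU\|_{L^2\cap L^\infty(x\ge0.6R)}\le CR^{-3/2-3q/4}.
\end{equation}
Interpolating with the bound for $\partial_t^{4m}\partial_x^qU$ by means of \eqref{LK}, we obtain
\begin{equation}\label{U2}
|\partial_t^m\partial_x^qU|\le CR^{-1-q/2}\lambda^m\qquad\text{for }x\ge0.6R.
\end{equation}

\medskip
\noindent\underline{\bf Step 2: geometric optics.} Let $\mathcal Lg=\partial_tg-Ag+\partial_x(Ug)$. We write $g\approx g'$ if $\|g-g'\|_{H^1}\le C\sigma^4\Theta^cR^{-3}$.

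Fix a site and $h\in\{1,2,3,4\}$. An \emph{envelope of size} $\varsigma\le1$ is a smooth complex function $g(x,t)$, supported in $|x-X|\le L$, with $|\partial_x^qg|\le C\varsigma L^{-q}$ for all $q$. Let $Q\ge2$. Since $k\ge1$, the Taylor polynomial of $\omega$ of degree $Q$ at $hk$ approximates $\omega(hk+\zeta)$ with an error $O(|\zeta|^{Q+1})$, for all $\zeta\in\R$. Hence, if $Q=Q(K,\epsilon)$ is large,
\[
\mathcal L(e^{i\Phi_h}g)\approx e^{i\Phi_h}(\partial_t-\mathcal P)g,\qquad
\mathcal Pg=i\sum_{l=1}^Q\frac{\omega^{(l)}(hk)}{l!}(-i\partial_x)^lg-(ihk+\partial_x)(Ug).
\]
By \eqref{U2} and (H2), $\mathcal P$ multiplies the size of an envelope by $k^2/L+k/R\le2\Theta^{-2}$. Put $\mathcal Tg=\int_0^t\mathcal Pg\,dt'$. Given envelopes $g^0(x)$ and $G(x,t)$ of size $\varsigma$, the function
\begin{equation}\label{wkb}
g=\sum_{l=0}^Q\mathcal T^l\Big(g^0+\int_0^tG\,dt'\Big)
\end{equation}
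is an envelope of size $\varsigma$. It satisfies $g(0)=g^0$ and $\mathcal L(e^{i\Phi_h}g)\approx e^{i\Phi_h}G$.

For $h=1,2$, let $g_{\nu h}$ be given by \eqref{wkb} with $G=0$ and $g^0=\gamma((x-X_\nu)/L_\nu)$. By \eqref{U2},
\begin{equation}\label{gt}
|\partial_t^m\partial_x^qg_{\nu h}|\le C\lambda^mL_\nu^{-q}.
\end{equation}
Define
\[
z=\sum_\nu z_\nu,\qquad z_\nu=2\re\big(\alpha_\nu e^{i\Phi_{\nu1}}g_{\nu1}+\beta_\nu e^{i\Phi_{\nu2}}g_{\nu2}\big).
\]
Then $z(0)=\sum_\nu b_\nu$ and $\mathcal Lz\approx0$.

Call a function \emph{oscillatory} if it is a sum, over the sites and over $1\le h\le4$, of terms $\re(e^{i\Phi_{\nu h}}G)$ with $G$ an envelope. Integration by parts shows that the Fourier transform of an oscillatory function is negligible for $|\xi|\le1/2$. The $z_\nu$ have disjoint supports, so
\begin{equation}\label{z2}
\frac12z^2=\sum_\nu\big(|\alpha_\nu|^2|g_{\nu1}|^2+|\beta_\nu|^2|g_{\nu2}|^2\big)+o,
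\end{equation}
where $o$ is oscillatory, with envelopes of size $\sigma^2$.

\medskip
\noindent\underline{\bf Step 3: the quadratic correction.} By \eqref{wkb} there is an oscillatory $z'$, with envelopes of size $k_\nu\sigma^2$, such that $z'(0)=0$ and $\mathcal Lz'\approx-\partial_xo$. Let $y_{\nu h}$ be the exact solution of
\[
\mathcal Ly_{\nu h}=-\partial_x|g_{\nu h}|^2,\qquad y_{\nu h}(0)=0.
\]
We have $\|\partial_x^{l+1}U\|_\infty\le CN^l$. So energy estimates and induction on $q$ give $\|\partial_x^qy_{\nu h}\|_2\le CN^q$. The equation and \eqref{gt} then give
\begin{equation}\label{yt}
\|\partial_t^m\partial_x^qy_{\nu h}\|_2\le C\lambda^mN^q.
\end{equation}
The source is supported in $x>0.8R$. Lemma \ref{loc} with $g=AP_\mu y_{\nu h}-\partial_x|g_{\nu h}|^2$ thus yields
\begin{equation}\label{yl}
\|y_{\nu h}\|_{L^2(x\le0.7R)}\le CR^{-3/2}.
\end{equation}
We define
\[
Z=z'+\sum_\nu\big(|\alpha_\nu|^2y_{\nu1}+|\beta_\nu|^2y_{\nu2}\big),\qquad q_{\nu h}=\F\big(|g_{\nu h}|^2+Uy_{\nu h}\big).
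\]
Then $Z(0)=0$ and $\mathcal LZ\approx-z\partial_xz$. Moreover $\|z\|_{H^s}\le C\sigma\Theta^{c(s+1)}$ and $\|Z\|_{H^s}\le C\sigma^2\Theta^{c(s+1)}$.

The bound \eqref{q1} follows from \eqref{gt} and \eqref{yt}. By \eqref{U1} and \eqref{yl}, $\|Uy_{\nu h}\|_1\le CR^{-3/2}$. By \eqref{U1} and Duhamel's formula,
\begin{equation}\label{zfree}
\|e^{i\Phi_{\nu h}}g_{\nu h}-e^{tA}e_{\nu h}\|_2\le C\Theta^cR^{-3/2}.
\end{equation}
This proves the first equality in \eqref{q2}. The second follows from $\|e^{tA}e_{\nu h}\|_2^2=\gamma_2L_\nu$ and $\|(x-X_\nu)e^{tA}e_{\nu h}\|_2\le C\Theta^c$.

\medskip
\noindent\underline{\bf Step 4: the remainder.} Let $v=u-U$ and $r=v-z-Z$. Then $\mathcal Lv=-v\partial_xv$ and $r(0)=0$. With $V=(u+U+z+Z)/2$, which is bounded in $H^3$, we have
\[
\partial_tr-Ar+\partial_x(Vr)\approx-\partial_x(zZ)-Z\partial_xZ.
\]
The energy estimate gives $\|r\|_{H^1}\le C\sigma^3\Theta^c$. On $x\le0.7R$ the term $zZ$ vanishes, and $Z\partial_xZ$ is $O(\sigma^4\Theta^cR^{-3/2})$ in $L^2$ by \eqref{yl}. So Lemma \ref{loc} gives $\|r\|_{L^2(x\le0.6R)}\le C\sigma^3\Theta^cR^{-3/2}$. Splitting the line at $0.6R$ and using \eqref{U1}, we conclude that for $l=0,1$
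\begin{equation}\label{UZ}
\|Z\,\partial_x^lU\|_{L^1\cap L^2}\le C\sigma^2\Theta^cR^{-3/2},\qquad\|r\,\partial_x^lU\|_{L^1\cap L^2}\le C\sigma^3\Theta^cR^{-3/2}.
\end{equation}

Now let
\[
W=v^2-z^2-2zZ=Z^2+(2z+2Z+r)r.
\]
We apply the identity
\[
\partial_t(fg)=f\mathcal Lg+g\mathcal Lf+(fAg+gAf)-\partial_x(Ufg)-fg\,\partial_xU,
\]
whose terms are bilinear in $(f,g)$. By the first expression for $W$, the terms with $\mathcal L$ add up to $-\frac23\partial_x(v^3-z^3)$, with an error $O(\sigma^4\Theta^cR^{-3})$ in $L^1$. Here $\|v^3-z^3\|_1\le C\sigma^4\Theta^c$. For the remaining terms we use the second expression, together with \eqref{bil} and \eqref{UZ}. We get $|\partial_t\widehat W|\le C\sigma^4\Theta^c(|\xi|+R^{-3/2})$. Since $W(0)=0$ and $\sigma\le R^{-1/10}$,
\[
|\widehat W|\le C\sigma^3R^{-21/20}\qquad\text{for }|\xi|\le\Theta/R.
\]
We have
\[
\frac12u^2=\frac12U^2+Uz+UZ+\frac12z^2+zZ+Ur+\frac12W.
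\]
The functions $Uz$ and $Uz'$ are oscillatory, by \eqref{U2}. In view of \eqref{z2} and \eqref{UZ}, this proves \eqref{exp} with $\F(zZ)$ in place of the cubic term.

\medskip
\noindent\underline{\bf Step 5: the cubic term.} By \eqref{zfree}, $\|z_\nu-z_\nu^0\|_2\le C\sigma\Theta^cR^{-3/2}$. Also,
\[
(\partial_t-A)\Big(Z-\sum_\nu Z_\nu^0\Big)\approx-\partial_x(UZ)-\frac12\sum_\nu\partial_x\big(z_\nu^2-(z_\nu^0)^2\big).
\]
Hence $\|Z-\sum_\nu Z^0_\nu\|_{H^{-1}}\le C\sigma^2\Theta^cR^{-3/2}$, by \eqref{UZ}. Pairing with $e^{-ix\xi}z\in H^1$, we find
\[
\F(zZ)=\sum_{\nu,\nu'}\F(z_\nu^0Z_{\nu'}^0)+O(\sigma^3\Theta^cR^{-3/2}).
\]
By \eqref{free1} and the separation of the sites, the terms with $\nu\ne\nu'$ add up to $O(\sigma^3\Theta^cR^{-8/5})$. The terms with $\nu=\nu'$ are given by \eqref{free2}. This proves \eqref{exp}.
\end{proof}

\section{The iterative scheme}

\subsection{Choice of the packets}
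Fix $\kappa>1$. Define $k_\ell>0$ by $\omega(2k_\ell)-2\omega(k_\ell)=\Omega_\ell$, so that $k_\ell\sim\ell^{1/(1+a)}$. Let $\ell_0$ be the first index with $k_{\ell_0}\ge4\kappa$. For $K\ge1/10$ put
\[
\eta(K)=\frac\epsilon{6K+4},\qquad n(K)=\Big\lceil\frac{12(K+1)}{\eta(K)}\Big\rceil.
\]
Let $R_*(K)$ be a function so large that
\begin{equation}\label{base}
R^{\eta(K)/3}\ge2(n(K)+1)\quad\text{and}\quad R^\epsilon\ge\ell_0+6\qquad\text{for }R\ge R_*(K).
\end{equation}
It will be enlarged in Proposition \ref{iter}. Write $\eta_j=\eta(K_j)$ and $n_j=n(K_j)$. A sequence $(K_j,R_j)_{j\ge0}$ is \emph{admissible} if
\[
K_1=K_0\ge\tfrac1{10},\quad K_{j+1}-K_j\in\{0,\epsilon/6\},\quad K_j\to\infty,\quad R_{j+1}=R_j^{1+\eta_j},\quad R_j\ge R_*(K_j).
\]
Any $K_0\ge1/10$ and $R_0\ge R_*(K_0)$ start an admissible sequence: one keeps $K_j$ constant until $R_j\ge R_*(K_j+\epsilon/6)$. For $j\ge1$ we set
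\[
\Theta_j=R_j^\epsilon,\quad\sigma_j=R_j^{-K_j},\quad\delta_j=\frac{\sigma_j^3\Theta_j^7}{R_j},\quad\Gamma_j=\Big(\frac{R_j}{R_{j-1}}\Big)^{1/3},\quad\Lambda_j=\frac{R_j}{\Gamma_j},\quad\rho_j=\frac{\Gamma_j^2}{R_j},
\]
and $\Theta_0=R_0^\epsilon$. Thus $R_{j-1}$, $1/\rho_j$, $\Lambda_j$, $R_j$ is a geometric progression of ratio $\Gamma_j$. The definitions give
\begin{equation}\label{par}
R_j^{\eta_j/4}\le\Gamma_j,\ \Gamma_{j+1}\le\Theta_j^{1/2},\qquad\Gamma_j^{-n_j},\ \Gamma_{j+1}^{-n_j}\le R_j^{-3K_j-3},\qquad\delta_{j+1}\ge\delta_j/\Theta_j.
\end{equation}
In the first relation both bounds hold for $\Gamma_j$ and for $\Gamma_{j+1}$. The last relation holds because $\epsilon/2+\eta_j(3K_j+2)=\epsilon$.

The sites of \emph{generation} $j\ge1$ are indexed by $\nu=(p,\ell,\iota)$, where
\[
1\le p\le n_j,\qquad\ell_0\le\ell\le\Theta_j^{1+a},\qquad\iota\in\{0,1\}.
\]
They are given by
\[
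X_\nu=pR_j+(2\ell+\iota)R_j^{4/5},\qquad L_\nu=\Theta_j^{20},\qquad k_\nu=k_\ell\le C\Theta_j.
\]
There are at most $2n_j\Theta_j^3\le\Theta_j^4$ of them. By \eqref{base}, their packets are supported in $[R_j,1/(2\rho_{j+1})]$.

A \emph{block} of generation $j$ is a function $B=(1-P_{2\kappa})\sum_\nu b_\nu$, where the sum runs over these sites and $|\alpha_\nu|,|\beta_\nu|\le2\sigma_j$. Its Fourier transform vanishes on $[-\kappa,\kappa]$. For every $s\ge0$,
\begin{equation}\label{block}
\|B\|_{H^{3+s}}\le C_s\sigma_j^{1/2}\Theta_j^s,\qquad\|\la x\ra^sB\|_{H^s}\le C_s\sigma_jR_j^{3s+1},\qquad\|\la x-X_\nu\ra^sP_{2\kappa}b_\nu\|_2\le C_sR_j^{-s}.
\end{equation}
Here $C_s$ depends neither on $j$ nor on the admissible sequence. The first bound also holds for $\sum_\nu b_\nu$. The last follows from $k_\nu\ge4\kappa$ and the rapid decay of $\widehat\gamma$. Since $K_j\to\infty$ and $R_{j+1}\ge2R_j$, any series with one block from each generation converges in $\Sc$.

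The \emph{reference block} $B_j$ is the one with amplitudes
\[
\alpha_\nu=\sigma_j,\qquad\beta_\nu=i^\iota\sigma_j.
\]

\subsection{The induction}
We say that a function $F(\xi,t)$ has property $(P_j)$ if
\[
|F(\xi,t)-F(\xi,0)|\le\delta_j\quad\text{and}\quad|F(\xi,0)|\le R_j^{9/10}\delta_j\qquad\text{for }|\xi|\le\rho_j,\ t\in I.
\]

\begin{prop}\label{iter}
Given $\mathcal N$ and positive constants $(M_s)_{s\ge0}$, the function $R_*$ can be chosen so that the following holds for every admissible sequence. Let $f_1,f_2\in\Sc$ satisfy:
\begin{itemize}
\item[(a)] $\mathcal N$ contains every function in $H^\infty(\R)$ within $H^3$-distance $1/M_0$ of $f_1$ or $f_2$;
\item[(b)] $\|f\|_{H^s}+\|\la\rho_1x\ra^sf\|_2\le M_s$ for $f=f_1,f_2$ and all $s$, and $\widehat{f_1}=\widehat{f_2}$ on $[-\rho_1,\rho_1]$;
\item[(c)] $F[f_1+\sum_jB_j,\,f_2+\sum_jB_j]$ has property $(P_1)$.
\end{itemize}
Then there are blocks $B'_j$, one of each generation, such that the solutions with data $f_1+\sum_jB_j$ and $f_2+\sum_jB'_j$ agree at infinity on $I$.
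\end{prop}

\begin{proof}
If $R_*$ is large, all the data below lie in $\mathcal N$, by (a) and \eqref{block}. Suppose that $B'_1,\dots,B'_{j-1}$ have been chosen so that
\[
F_j=F\Big[f_1+\sum_lB_l,\ f_2+\sum_{l<j}B'_l+\sum_{l\ge j}B_l\Big]
\]
has property $(P_j)$. We shall choose $B'_j$ so that $F_{j+1}$ has property $(P_{j+1})$.

We drop the index $j$ from the parameters, and put $L=\Theta^{20}$, $N=\Theta_{j-1}$ and $\lambda=N^{1+a}\le\Theta^3$. The other generations enter only through \eqref{base}--\eqref{block}. So the constants below depend on the admissible sequence only through $K=K_j$. We may therefore take $R$ large in terms of them, and this is what fixes $R_*(K)$.

\medskip
\noindent\underline{\bf Step 1: reduction to finitely many packets.} Let
\[
f_1^j=f_1+\sum_{l<j}B_l,\qquad f_2^j=f_2+\sum_{l<j}B'_l.
\]
We have $\rho_1\Lambda\ge\Gamma\ge R^{\eta/4}$, and the earlier packets are supported in $|x|\le\Lambda/2$. By (b) and \eqref{block}, $f_1^j$ and $f_2^j$ are negligible in $L^2(|x|\ge\Lambda)$ and satisfy (H1).

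Let $b$ be the sum of the reference packets, without the factor $1-P_{2\kappa}$, of the generations $l\ge j$ with $R_l\le R^{40}$. These packets satisfy (H2). By \eqref{block} and $K\ge1/10$,
\[
\Big\|\sum_{l\ge j}B_l-b\Big\|_2\le CR^{-20K}\le C\delta R^{-1/2}.
\]
Hence $F:=F[f_1^j+b,f_2^j+b]$ satisfies $F=F_j+O(\delta R^{-1/2})$. The same reduction will apply to $F_{j+1}$.

\medskip
\noindent\underline{\bf Step 2: the form of the defect.} Write $F=\widehat{Vw}$, where $w$ and $V$ are the difference and the average of the two solutions. We have $\|w\|_{H^s}\le C\Theta^{c(s+1)}$. Corollary \ref{crit} (i) with $\mu=\rho$, together with $(P_j)$, gives $\|w\|_{L^2(|x|\ge2\Lambda)}\le C\delta/R$. We expand $e^{-ix\xi}$ on $|x|\le2\Lambda$ and use \eqref{par}. This gives
\begin{equation}\label{poly}
F(\xi,t)=\sum_{m=0}^{n-1}(-i\xi R)^mE_m(t)+O(\delta/R),\qquad|\xi|\le1/R,
\end{equation}
where the functions $E_m=\frac1{m!}\int_{|x|\le2\Lambda}(x/R)^mVw\,dx$ are real.

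Next we apply Proposition \ref{expansion} to $f_1^j+b$ and to $f_2^j+b$. The cubic terms are identical and cancel. Thus
\[
F=G+O(\delta R^{-1/20}),\qquad|\partial_t^qG|\le C\Theta^c\lambda^q\quad(q\ge0).
\]
Consider the polynomial of degree less than $n$ in $-i\xi R$ that interpolates $G$ at $\xi=p/(nR)$, $1\le p\le n$. Let $g_m(t)$ be the real parts of its coefficients. Then $|\partial_t^qg_m|\le C\Theta^c\lambda^q$, and $g_m=E_m+O(\delta R^{-1/20})$ by \eqref{poly}. Therefore
\begin{equation}\label{defect}
F_j(\xi,t)=\sum_{m=0}^{n-1}(-i\xi R)^mg_m(t)+O(\delta R^{-1/20}),\qquad|\xi|\le1/R.
\end{equation}
Since $1/R\le\rho$, property $(P_j)$ now gives
\[
|g_m(0)|\le CR^{9/10}\delta,\qquad|g_m(t)-g_m(0)|\le C\delta.
\]
By conservation of mass, $F_j(0,t)$ is constant. So $g_0(t)=g_0(0)+O(\delta R^{-1/20})$.

For $1\le m<n$, define
\[
\mathcal Y_m(t)=\frac{6g_m'(t)-3(1+a)g_m'(0)}{1-a},\qquad\text{so that}\qquad\mathcal K\mathcal Y_m=g_m-g_m(0).
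\]
This is where $a\ne1$ is essential. Apply \eqref{LK} to $g_m-g_m(0)$, with $q'$ so large that $(\Theta^c/\delta)^{q/q'}\le\Theta$. We get $|\partial_t^qg_m|\le C\delta\Theta\lambda^q$ for $q\ge1$. Hence $|\partial_t^q\mathcal Y_m|\le C\delta\Theta^4\lambda^q$ for $q\ge0$.

The ratio $\lambda/\Theta^{1+a}$ is at most $\Gamma^{-3\epsilon}$, which is a negative power of $R$ by \eqref{par}. Lemma \ref{trig} with $q$ large therefore gives real numbers $d^m_{\ell\iota}$ with
\begin{equation}\label{fourier}
\mathcal Y_m=\sum_{\ell_0\le\ell\le\Theta^{1+a}}\ \sum_{\iota=0,1}d^m_{\ell\iota}S_{\ell\iota}+O(\delta/R),\qquad|d^m_{\ell\iota}|\le C\delta\Theta^4.
\end{equation}
We also set $d^n_{\ell\iota}=0$.

\medskip
\noindent\underline{\bf Step 3: the new amplitudes.} The block $B'_j$ will have amplitudes
\[
\alpha_\nu=(\sigma^2+s_\nu)^{1/2},\qquad\beta_\nu=i^\iota\sigma e^{i\theta_\nu}.
\]
We take $s_\nu=0$ unless $(\ell,\iota)=(\ell_0,0)$. The remaining real numbers are defined by the systems
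\begin{equation}\label{vdm}
\gamma_2L\sum_{p=1}^ns_{p\ell_00}\frac{(X_{p\ell_00}/R)^m}{m!}=-g_m(0),\qquad
6\gamma_3L\sigma^3\sum_{p=1}^n\theta_{p\ell\iota}\frac{(X_{p\ell\iota}/R)^m}{m!}=R\,d^{m+1}_{\ell\iota},
\end{equation}
where $0\le m<n$. For each $(\ell,\iota)$ the nodes $X_{p\ell\iota}/R$ lie in $[1,n+1]$ and have unit spacing. So the inverses of these Vandermonde matrices are bounded in terms of $n$, and
\begin{equation}\label{small}
L|s_\nu|\le CR^{9/10}\delta\le\sigma^3,\qquad|\theta_\nu|\le C\frac{R\delta\Theta^4}{L\sigma^3}=C\Theta^{-9}.
\end{equation}
In particular $B'_j$ is a block.

Let $\Delta Y_\nu$ be the change of $Y_\nu$ caused by the new amplitudes. We use \eqref{free3}, \eqref{small} and $\re(i^{\iota+1}e^{i\Omega_\ell t})=-S_{\ell\iota}(t)$. Since $L\theta_\nu^2\le C\Theta^2$ and $k_\ell^2\le C\Theta^2$,
\[
\Delta Y_\nu=-6\gamma_3L\sigma^3\theta_\nu S_{\ell\iota}+O(\sigma^3\Theta^2).
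\]
Apply Proposition \ref{expansion} with $f=f_2^j$, once with the old amplitudes and once with the new ones. The functions $q_{\nu h}$ are the same in both cases, and $|\beta_\nu|$ has not changed. For $|\xi|\le1/R$, summing over generation $j$ only, we get
\begin{align*}
F_{j+1}-F_j&=\sum_\nu s_\nu q_{\nu1}-i\xi\sum_\nu e^{-i\xi X_\nu}\mathcal K\Delta Y_\nu+O(\delta R^{-1/20})\\
&=\gamma_2L\sum_\nu s_\nu e^{-i\xi X_\nu}+6i\xi\gamma_3L\sigma^3\sum_\nu\theta_\nu e^{-i\xi X_\nu}\mathcal KS_{\ell\iota}+O(\delta\Theta^{-2}).
\end{align*}
Indeed, the errors in \eqref{q2} contribute $O(\delta\Theta^cR^{-1/10})$. There are $O(\Theta^3)$ sites, so the errors in $\Delta Y_\nu$ contribute $O(\sigma^3\Theta^5/R)=O(\delta\Theta^{-2})$.

Now let $|\xi|\le\rho_{j+1}=1/(R\Gamma_{j+1})$. By \eqref{par} we may replace each $e^{-i\xi X_\nu}$ by its Taylor polynomial of degree $n-1$, at a total cost $O(\delta/R)$. Then \eqref{vdm} and \eqref{fourier} give
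\[
F_{j+1}-F_j=-\sum_{m=0}^{n-1}(-i\xi R)^mg_m(0)-\sum_{m=1}^{n-1}(-i\xi R)^m\mathcal K\mathcal Y_m+O(\delta\Theta^{-2}).
\]
Adding \eqref{defect} and using \eqref{par}, we obtain
\[
|F_{j+1}(\xi,t)|\le C\delta\Theta^{-2}\le\tfrac12\delta_{j+1},\qquad|\xi|\le\rho_{j+1},\ t\in I.
\]
This implies $(P_{j+1})$ and completes the induction.

\medskip
\noindent\underline{\bf Step 4: the limit.} Let $F_\infty=F[f_1+\sum_jB_j,f_2+\sum_jB'_j]$. By \eqref{energy} and \eqref{block}, $|F_\infty-F_j|\le C\sigma_j^{1/2}$, with $C$ independent of $j$. By $(P_j)$ it follows that $|F_\infty|\le C\sigma_j^{1/2}$ for $|\xi|\le\rho_j$. Since $\rho_{j+1}\ge R_j^{-2}$,
\[
|F_\infty(\xi,t)|\le C|\xi|^{K_j/4}\qquad\text{for }\rho_{j+1}\le|\xi|\le\rho_j.
\]
As $K_j\to\infty$, the function $F_\infty$ vanishes to infinite order at $\xi=0$, uniformly on $I$. The two data belong to $\Sc$, and their Fourier transforms coincide on $[-\rho_1,\rho_1]$. Corollary \ref{crit} (ii) finishes the proof.
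\end{proof}

\section{Proof of Theorems \ref{main} and \ref{closure}}

\subsection{Proof of Theorem \ref{main}}
Let $\varphi\in\Sc$ and $s\in\mathbb N$. It suffices to find $u_0$ with the stated property and with $\|\la x\ra^s(u_0-\varphi)\|_{H^s}$ as small as we please.

Take $\epsilon=\epsilon_0$, and let $\mathcal N$ consist of the smooth functions in a small $H^3$-ball around $\varphi$. There are $\tau_0>0$ and constants $M_s$ such that (a) and (b) of Proposition \ref{iter} hold for
\[
f_1=\varphi,\qquad f_2=\varphi+\psi,\qquad\psi\in\tau\mathcal B,\quad0<\tau\le\tau_0,
\]
as soon as $\rho_1\le1/\kappa$. Fix an admissible sequence with $K_0=3s+2$ and $R_0$ large, and put $u_0=\varphi+\sum_jB_j$. By \eqref{block}, $\|\la x\ra^s(u_0-\varphi)\|_{H^s}\le C/R_1$. Note that $u_0$ does not depend on $\psi$.

By \eqref{energy}, $|F[u_0,u_0+\psi]|\le C\|\psi\|_2$. So (c) holds for all $\psi\in\tau\mathcal B$ if $\tau$ is small. Proposition \ref{iter} provides $v_0=\varphi+\psi+\sum_jB'_j\in\Sc$, whose solution agrees at infinity on $I$ with that of $u_0$. The Fourier transforms of the blocks vanish on $[-\kappa,\kappa]$. Hence $\widehat{v_0}-\widehat{u_0}=\widehat\psi$ there. \qed

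\subsection{Proof of Theorem \ref{closure}}
Assume (i). By Proposition \ref{rigid}, which is proved independently in Section 6, the approximating pairs satisfy \eqref{moments}. By the cases $m=0,1$ and \eqref{virial}, the two solutions of each pair have the same $M$ and the same $J$ on $I$. These functionals are continuous on $H^1(\R)$, so (ii) follows from \eqref{energy}.

Assume (ii), and let $s\ge3$. By Theorem \ref{A} (i), $xU_1$ and $xU_2$ are bounded in $L^2(\R)$ on $I$. So $F_*=F[\varphi_1,\varphi_2]$ has two bounded derivatives in $\xi$. By (ii) and \eqref{virial}, $F_*(0,t)=0$ and $\partial_\xi F_*(0,t)$ is constant. Hence
\begin{equation}\label{start}
|F_*(\xi,0)|\le C|\xi|,\qquad|F_*(\xi,t)-F_*(\xi,0)|\le C\xi^2.
\end{equation}

Take $\kappa=2$, $K_0=1/10$ and $\epsilon=\min\{\epsilon_0,1/(40s)\}$. Let $\mathcal N$ consist of the smooth functions in small $H^3$-balls around $\varphi_1$ and $\varphi_2$. Write $R=R_1$ and $\rho=\rho_1\le\Theta/R$, and set
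\[
f_1=\varphi_1,\qquad f_2=\varphi_2-P_{2\rho}(\varphi_2-\varphi_1).
\]
For each $m$ we have $\|\la\rho x\ra^m(f_2-\varphi_2)\|_{H^m}\le C\rho^{1/2}$. So (a) and (b) of Proposition \ref{iter} hold for large $R$, with constants $M_s$ independent of $R$.

We check (c). Every solution satisfies $\partial_t(u^2)=2uAu-\frac23\partial_x(u^3)$. Let $u$ be the solution with datum $f_2$. By \eqref{bil} and \eqref{energy},
\[
|\partial_t\F(u^2-U_2^2)|\le C|\xi|\,\|u-U_2\|_{H^1}\le C|\xi|\rho^{1/2}.
\]
Together with \eqref{start}, this shows that $F=F[f_1,f_2]$ satisfies
\[
|F(\xi,0)|\le C\rho^{1/2},\qquad|F(\xi,t)-F(\xi,0)|\le C\rho^{3/2}\qquad\text{for }|\xi|\le\rho.
\]
Now add the reference blocks to both data. We truncate them as in Step 1 of the proof of Proposition \ref{iter}, and apply Proposition \ref{expansion} with $\sigma=R^{-1/10}$. The cubic terms cancel. By the first equality in \eqref{q2}, the quadratic terms cancel up to $O(\Theta^cR^{-17/10})$. So on $|\xi|\le\rho$ the blocks change $F$ by $O(R^{-27/20})$. Since
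\[
\delta_1\ge R^{-13/10},\qquad R^{9/10}\delta_1\ge R^{-2/5},\qquad\rho\le R^{-99/100},
\]
property $(P_1)$ holds for large $R$.

Proposition \ref{iter} now gives Schwartz data $f_1+\sum_jB_j$ and $f_2+\sum_jB'_j$ whose solutions agree at infinity on $I$. By \eqref{block} and the choice of $\epsilon$, they are within $CR^{-1/40}$ of $\varphi_1$ and $\varphi_2$ in $H^s(\R)$. Letting $R_0\to\infty$ proves (i). \qed

\section{Proof of Propositions \ref{rigid} and \ref{BO}}

\subsection{Proof of Proposition \ref{rigid}}
Let $w=u_2-u_1$ and $F=\frac12\F(u_2^2-u_1^2)$. By the hypothesis and interpolation, $\widehat w$ and $F$ are smooth in $\xi$, with all derivatives continuous in $t$. For $t_1,t_2\in I$ the equation gives
\begin{equation}\label{last}
\widehat w(\xi,t_2)-\widehat w(\xi,t_1)+i\xi\int_{t_1}^{t_2}F(\xi,t)\,dt=i\xi|\xi|^a\int_{t_1}^{t_2}\widehat w(\xi,t)\,dt.
\end{equation}
The left-hand side is smooth in $\xi$. If the last integral had a zero of finite order $m\ge0$ at $\xi=0$, then $\xi^{m+1}|\xi|^a$ would be smooth near the origin. This is false for $1\le a<2$. Since $t_1$ and $t_2$ are arbitrary, all the derivatives of $\widehat w(\cdot,t)$ vanish at $0$, for every $t\in I$. By \eqref{last} the same is true of $F$, and this is \eqref{moments}.

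If $w(t_0)$ decays exponentially, then $\widehat w(\cdot,t_0)$ is analytic in a strip around $\R$. Hence it is zero. \qed

\subsection{Proof of Proposition \ref{BO}}
We may assume that $r$ is an integer. Fix speeds $0<c_1<\dots<c_N$. For $y\in\R^N$, let $Z_y(t)$ be the $N\times N$ matrix with entries
\[
(Z_y)_{jj}=y_j+c_jt+\frac i{c_j},\qquad(Z_y)_{jl}=\frac{2i}{c_j-c_l}\quad(j\ne l).
\]
By Matsuno's formula \cite{Ma}, $u_y(x,t)=4\im\tr(x-Z_y(t))^{-1}$ is a smooth solution of the BO equation. As $t\to\infty$, $u_y(x+c_jt,t)$ tends to $4c_j/(1+c_j^2(x-y_j)^2)$. So different $y$ give different solutions. For large $|x|$, locally uniformly in $t$,
\[
u_y(x,t)=4\sum_{m\ge0}x^{-m-1}\im\tr Z_y(t)^m.
\]
The function $\im\tr Z_y(t)^m$ is a polynomial in $t$ of degree at most $m$. The coefficients of these polynomials, for $0\le m\le r$, are $(r+1)(r+2)/2$ continuous real functions of $y$. Take $N$ larger than this number. By the Borsuk-Ulam theorem there is a unit vector $y$ such that they all take the same values at $y$ and $-y$. Then $u_y-u_{-y}=O(|x|^{-r-2})$, locally uniformly in $t$. \qed

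\end{document}
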